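\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\bPE}{\mathbf{PE}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HL}{HL}

\title[Filtered lattice homology and the motivic Poincar\'e series]
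{Filtered lattice homology and the motivic Poincar\'e series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(C,o)$ be a reduced complex curve germ. N\'emethi proved that the
multigraded first page of the spectral sequences of its lattice homology and
its motivic Poincar\'e series determine each other. His proof relies on the
Orlik--Solomon algebras of certain hyperplane arrangements.

We give an elementary and self-contained proof. Every cube has the same weight
as one of two opposite facets, and this allows an induction on the number of
coordinate directions. The rationality, the support and the Gorenstein symmetry
of the series are also obtained directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Consider a reduced complex curve germ $(C,o)$ with $r$ branches, of any
embedding dimension. The orders of vanishing along the branches give a Hilbert
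function $\hh:\Z^r\to\Z$ and a weight function $w(l)=2\hh(l)-|l|$. The unit
cubes of $(\R_{\geq 0})^r$ on whose vertices $w\leq n$ form a space $S_n$, and
$\oplus_nH_*(S_n,\Z)$ is the {\it lattice homology} of $(C,o)$ \cite{AN,N}.

In \cite{N} N\'emethi filters each $S_n$ by the level $|l|$. The first page of
the resulting spectral sequence is a direct sum of relative homology groups
$H_b(n,l)$, each of which involves only the cubes of $S_n$ with lowest vertex
$l$. Their ranks are collected in the series
\begin{equation}\label{eq:PE}
\bPE_1(\bT,Q,h)=\sum_{l\geq 0}\ \sum_{n,b}\ \rank H_b(n,l)\cdot\bT^lQ^nh^b .
\end{equation}

\subsection{}
The main theorem of \cite{N} compares $\bPE_1$ with the {\it motivic Poincar\'e
series} $P^m(\bt,q)$ of Campillo, Delgado and Gusein-Zade \cite{CDG}. Its core
is the following.

\begin{theorem}[{\cite[Theorems 1.3.1 and 6.1.3]{N}}]
The groups $H_b(n,l)$ are free, and they vanish unless $n=w(l)+b$. The series
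$\bPE_1$ and $P^m$ determine each other, and
$$\bPE_1(\bT,Q,h)|_{T_i\to t_i\sqrt q,\ Q\to\sqrt q,\ h\to-\sqrt q}=P^m(\bt,q).$$
\end{theorem}

The complete statement has nine parts. We reproduce it as Theorem
\ref{th:main} and prove all of them.

\subsection{}
The proof in \cite{N} identifies $H_b(n,l)$ with a summand of the local lattice
homology of Gorsky and N\'emethi, and then applies
\cite[Theorems 4.2.1 and 5.3.1]{GN}. Most of the work is in \cite{GN}. There one
attaches a hyperplane arrangement to $l$ and realizes its Orlik--Solomon algebra
\cite{OS} as the homology of a differential $\partial_0$ on a bigraded exterior
algebra. One then perturbs $\partial_0$ to $\partial_0+U\partial_1$ and compares
the new homology with that of the projectivized complement. Finally, \cite{N}
imports rationality, support and symmetry from the literature on $P^m$
\cite{CDG,MZ,Go,GN}. The later article \cite{HN}, which applies the theorem,
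refers to \cite{N,GN} for it. We know of no other proof in the literature.

\subsection{}
Our argument stays inside the single space $S_n$. Take an edge of a cube
starting at its lowest vertex, and the two facets perpendicular to this edge.
{\it The cube has the same weight as the facet through the heavier endpoint of
the edge.} Hence one exact sequence removes one coordinate direction, and
induction gives both the vanishing and the freeness. The remaining rank is an
Euler characteristic, which is a coefficient of $P^m$ by the definition of that
series.

We use neither Orlik--Solomon algebras nor the topology of arrangements, and no
known property of $P^m$. Beyond the basic facts on normalization, the only
input from curve theory is the classical equality $|c|=2\delta$ for Gorenstein
germs. It is needed only for the symmetry.

\subsection{}
The individual ingredients have precedents. The formula (\ref{eq:weight}) for
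the weight of a cube is due to \'Agoston and N\'emethi \cite{AN}, and it is used
in \cite{N} too. The induction is a cubical form of the deletion--contraction
method for matroids, and its combinatorial content goes back to Folkman
\cite{Fo}, see Remark \ref{rem:matroid}. Lemma \ref{lem:sym} is the duality of
Campillo, Delgado and Kiyek \cite{CDK}, with the standard argument (see also
\cite[Theorem 4.1.1]{KNS}). The functional equation of $P^m$ was derived from
this duality in \cite{MZ}. Only the shorter route to the theorem is claimed as
new.

\subsection{}
Section \ref{s:def} contains the definitions. Section \ref{s:local} proves the
vanishing, and section \ref{s:main} deduces the theorem.

\section{The Hilbert function and its invariants}\label{s:def}

\subsection{The filtration of the local algebra}
Set $\cV=\{1,\ldots,r\}$, let $\{E_i\}_{i\in\cV}$ be the standard basis of
$\Z^r$, and write $E_I=\sum_{i\in I}E_i$ and $|l|=\sum_il_i$. Let
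$\cO\subset\overline{\cO}=\oplus_i\bC\{t_i\}$ be the local algebra of $(C,o)$
and its normalization, and put $\delta=\dim\overline{\cO}/\cO$. Denote by
$\frv_i(f)\in\Z_{\geq0}\cup\{\infty\}$ the order of the $i$-th component of
$f\in\overline{\cO}$, and set $\frv=(\frv_1,\ldots,\frv_r)$. For every
$l\in\Z^r$ define
$$\overline{\cF}(l)=\{f\in\overline{\cO}:\frv(f)\geq l\},\qquad
\cF(l)=\overline{\cF}(l)\cap\cO,$$
$$\hh(l)=\dim\cO/\cF(l),\qquad w(l)=2\hh(l)-|l|.$$
The {\it semigroup} is $\cS=\frv(\cO)\cap\Z^r$. The {\it conductor} is the
lattice point $c\geq0$ for which $\overline{\cF}(c)$ is the largest ideal of
$\overline{\cO}$ contained in $\cO$. The germ is Gorenstein if and only if
$|c|=2\delta$, see \cite[Ch.~IV, no.~11]{Se} and \cite{Ba}.

\subsection{The spaces $S_n$ and the first page}
For $l\geq0$ and $I\subset\cV$ let $(l,I)$ be the cube with vertices
$\{l+E_J\}_{J\subset I}$. Its weight is $w(l,I)=\max_{J\subset I}w(l+E_J)$, and
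$S_n$ is the union of the cubes of weight $\leq n$. Let $\frX_{-d}$ be the union
of the cubes $(l',I)$ with $|l'|\geq d$, and $\frX_{-l}$ the union of those with
$l'\geq l$. The groups in (\ref{eq:PE}) are
$$H_b(n,l):=H_b(S_n\cap\frX_{-l},\ S_n\cap\frX_{-l}\cap\frX_{-|l|-1};\ \Z).$$
In \cite{N} they are denoted by $(E^1_{-l,\,b+|l|})_n$.

\subsection{The motivic Poincar\'e series}
As in \cite{CDG} and \cite[\S4.5]{N}, set
\begin{equation}\label{eq:mot}
\pp^m_l(q)=\sum_{I\subset\cV}(-1)^{|I|}\,\frac{q^{\hh(l+E_I)}}{1-q}
\quad(l\in\Z^r),\qquad P^m(\bt,q)=\sum_{l\geq0}\pp^m_l(q)\,\bt^l .
\end{equation}
The ordinary Poincar\'e series is
$P(\bt)=\sum_{l\geq0}\sum_{I\subset\cV}(-1)^{|I|-1}\hh(l+E_I)\,\bt^l$.

\subsection{The local lattice homology}\label{ss:HL}
This object from \cite{GN} is needed only because two parts of the theorem
mention it. Fix $l\geq0$ and take the free $\Z[U]$--module on the cubes
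$\{(l,I)\}_{I\subset\cV}$. For $I=\{i_1<\cdots<i_b\}$ set
$$\partial_U(l,I)=\sum_{p=1}^b(-1)^p\,
U^{\hh(l+E_I)-\hh(l+E_{I\setminus i_p})}\,(l,I\setminus i_p).$$
Give $U^m(l,I)$ the bidegree $(-2m-2\hh(l+E_I),\,|I|)$. We write
$\HL^-_{a,b}(l)$ for the homology in bidegree $(a,b)$, and
$\HL^-_s(l)=\oplus_{a+b=s}\HL^-_{a,b}(l)$.

\section{The space $S_n$ at a lattice point}\label{s:local}

\subsection{The weight of a cube}
For $l\in\Z^r$ let $\lambda_{l,i}:\cF(l)\to\bC$ be the linear form giving the
coefficient of $t_i^{l_i}$ in the $i$-th component. (It is zero if $l_i<0$.)
The common kernel of $\{\lambda_{l,i}\}_{i\in I}$ is $\cF(l+E_I)$, so
\begin{equation}\label{eq:rho}
\rho_l(I):=\hh(l+E_I)-\hh(l)=\dim\,\operatorname{span}\{\lambda_{l,i}\}_{i\in I}.
\end{equation}
In particular, $w(l+E_i)-w(l)$ is $-1$ if $\lambda_{l,i}=0$, and $+1$ otherwise.

\begin{lemma}
For every cube $(l,I)$ one has
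\begin{equation}\label{eq:weight}
w(l,I)=w(l)+\rho_l(I).
\end{equation}
Consequently, for $i\notin I$,
\begin{equation}\label{eq:facet}
w(l,I\cup i)=\begin{cases}
w(l,I)&\text{if }\lambda_{l,i}=0,\\
w(l+E_i,I)&\text{if }\lambda_{l,i}\neq0.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $J\subset I$ we have
$$w(l+E_J)-w(l)=2\rho_l(J)-|J|\leq\rho_l(J)\leq\rho_l(I),$$
with equalities when $\{\lambda_{l,j}\}_{j\in J}$ is a basis of the span in
(\ref{eq:rho}). This proves (\ref{eq:weight}), and the first case of
(\ref{eq:facet}) follows. For the second, write (\ref{eq:weight}) as
$w(l,I)=\hh(l+E_I)+\hh(l)-|l|$ and note that $\hh(l)-|l|$ does not change from
$l$ to $l+E_i$ when $\lambda_{l,i}\neq0$.
\end{proof}

\subsection{The vanishing}
For $l\geq0$ and $J\subset\cV$ let $K_n(l,J)$ be the complex of free abelian
groups with one generator $e_I$, of degree $|I|$, for each $I\subset J$ with
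$w(l,I)\leq n$. Its differential is
$$\partial e_I=\sum_{p=1}^b(-1)^p\,e_{I\setminus i_p},
\qquad I=\{i_1<\cdots<i_b\}.$$
The cubes of $\frX_{-l}$ not contained in $\frX_{-|l|-1}$ are exactly the cubes
$(l,I)$. The cubical boundary of $(l,I)$ is
$\sum_p(-1)^p[(l,I\setminus i_p)-(l+E_{i_p},I\setminus i_p)]$, and the second
cube in each bracket lies in $\frX_{-|l|-1}$. Therefore
\begin{equation}\label{eq:cell}
H_b(n,l)=H_b(K_n(l,\cV)).
\end{equation}

\begin{proposition}\label{prop:van}
If $J\neq\emptyset$, then the homology of $K_n(l,J)$ is free and is concentrated
in degree $n-w(l)$.
\end{proposition}

\begin{proof}
We fix $n$ and use induction on $|J|$, for all $l$ at once. Put $i=\max J$ and
$J'=J\setminus i$. Below $I$ runs over the subsets of $J'$.

Suppose that $\lambda_{l,i}=0$. By (\ref{eq:facet}), $e_{I\cup i}$ is a
generator if and only if $e_I$ is. So the complex is a cone, contracted by the
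homotopy $e_I\mapsto(-1)^{|I|+1}e_{I\cup i}$, $e_{I\cup i}\mapsto0$. Its
homology is zero.

Suppose that $\lambda_{l,i}\neq0$, so that $w(l+E_i)=w(l)+1$. If $J=\{i\}$, the
complex is $0$ for $n<w(l)$, it is $\Z$ in degree $0$ for $n=w(l)$, and it is an
isomorphism $\Z\to\Z$ for $n>w(l)$. This agrees with the claim. If $|J|>1$, then
by (\ref{eq:facet}) the map $e_{I\cup i}\mapsto e_I$, $e_I\mapsto0$ gives an
exact sequence of complexes
$$0\to K_n(l,J')_*\to K_n(l,J)_*\to K_n(l+E_i,J')_{*-1}\to0 .$$
By induction the two outer terms have free homology, concentrated in degrees
$n-w(l)$ and $n-w(l+E_i)+1$ respectively. These degrees are equal, so the long
exact sequence gives the claim.
\end{proof}

\begin{example}
Take $x^3+y^3=0$ and $l=(1,1,1)$. Then $\cF(l)$ is the maximal ideal,
$w(l)=-1$ and $\rho_l(I)=\min\{|I|,2\}$. The complex $K_n(l,\cV)$ is $\Z$ for
$n=-1$, a surjection $\Z^3\to\Z$ for $n=0$, and acyclic otherwise. So $\bT^l$
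has coefficient $Q^{-1}+2h$ in $\bPE_1$, as in \cite[\S6.2]{N}.
\end{example}

\begin{remark}\label{rem:matroid}
By (\ref{eq:weight}), $K_n(l,J)$ is, up to shift and sign, the augmented chain
complex of the sets of rank $\leq n-w(l)$ in the matroid of
$\{\lambda_{l,j}\}_{j\in J}$. Apart from trivial cases, these are the
non-spanning sets of a truncation of the matroid. Their homology can also be
computed from the cross-cut theorem together with Folkman's theorem on geometric
lattices \cite{Fo,Bj}. In this language the two outer terms of our exact
sequence are the deletion and the contraction of $i$.
\end{remark}

\section{The first page and the motivic Poincar\'e series}\label{s:main}

\subsection{The main theorem}
The parts are labelled as in \cite[Theorem 6.1.3]{N}.

\begin{theorem}\label{th:main}
Let $(C,o)$ be a reduced curve germ, and let $l\geq0$.

(a) $H_b(n,l)\simeq\HL^-_{-2n+2\hh(l)-2|l|,\,b}(l)$, and this group is free.

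(b) $H_b(n,l)=0$ unless $n=w(l)+b$.

(c) The map $H_b(n,l)\to H_b(n+1,l)$ induced by $S_n\subset S_{n+1}$ is zero.

(d) The substitution $T_i\to t_i\sqrt q$, $Q\to\sqrt q$, $h\to-\sqrt q$ turns
$\bPE_1$ into $P^m(\bt,q)$. Moreover, $\bPE_1(\bt,1,-1)=P(\bt)$.

(e) There are unique integers $\pp^m_{l,k}$, zero for $k\geq r$, such that
$\pp^m_l(q)=\sum_{k\geq0}\pp^m_{l,k}\,q^{\hh(l)+k}$. They satisfy
$(-1)^k\pp^m_{l,k}=\rank\HL^-_{-2\hh(l)-k}(l)$.

(f) $\bPE_1(\bT,Q,h)=\sum_{l\geq0}\sum_{k\geq0}\pp^m_{l,k}\,\bT^lQ^{w(l)}(-Qh)^k$.

(g) $\overline{\bPE}_1:=\bPE_1\cdot\prod_i(1-T_iQ)$ belongs to
$\Z[\bT,Q,Q^{-1},h]$.

(h) The coefficient $\pe_l(Q,h)$ of $\bT^l$ in $\bPE_1$ is nonzero if and only
if $l\in\cS$.

(i) If $(C,o)$ is Gorenstein, then
$\overline{\bPE}_1(\bT,Q,-Q)|_{T_i\to T_i^{-1}}
=\bT^{-c}\cdot\overline{\bPE}_1(\bT,Q,-Q)$.
\end{theorem}

\begin{proof}[Proof of (a)--(h)]
{\it (a)--(c)} The freeness and {\it (b)} are Proposition \ref{prop:van} for
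$J=\cV$, via (\ref{eq:cell}). By {\it (b)}, either the source or the target of
the map in {\it (c)} is zero. Put $k=n-w(l)$. By (\ref{eq:weight}) the
generators of $K_n(l,\cV)$ are the $e_I$ with $\rho_l(I)\leq k$. Hence
$e_I\mapsto U^{k-\rho_l(I)}(l,I)$ identifies $K_n(l,\cV)$ with the part of the
complex of \ref{ss:HL} whose first degree is $-2\hh(l)-2k=-2n+2\hh(l)-2|l|$.

\smallskip
{\it (d)--(f)} Expanding $1/(1-q)$ in (\ref{eq:mot}) gives the expression in
{\it (e)}, with
\begin{equation}\label{eq:coef}
\pp^m_{l,k}=\sum_{I\subset\cV,\ \rho_l(I)\leq k}(-1)^{|I|}.
\end{equation}
For $k\geq r$ every $I$ occurs, and the sum is zero. In general the sum is the
Euler characteristic of $K_{w(l)+k}(l,\cV)$, so by {\it (b)}
$$\pp^m_{l,k}=(-1)^k\rank H_k(w(l)+k,\,l).$$
Together with {\it (b)} this is {\it (f)}. It also completes {\it (e)}, since by
{\it (a)} and {\it (b)} the group $\HL^-(l)$ lives in the bidegrees
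$(-2\hh(l)-2k,\,k)$, whose total degrees $-2\hh(l)-k$ are distinct.

The substitution in {\it (d)} sends $\bT^lQ^{w(l)}(-Qh)^k$ to
$\bt^lq^{\hh(l)+k}$, so it sends $\bPE_1$ to $P^m$. Finally, l'H\^opital's rule
in (\ref{eq:mot}) gives $P^m(\bt,1)=P(\bt)$.

\smallskip
{\it (g)} If $l_i\geq c_i$, then $t_i^{l_i}$, extended by zero to the other
branches, lies in $\cF(l)$. Thus $\hh(l+E_i)=\hh(l)+1$. The same applies to each
$l+E_I$, so $\rho_{l+E_i}=\rho_l$ and $w(l+E_i)=w(l)+1$. By {\it (f)} and
(\ref{eq:coef}) we get $\pe_{l+E_i}=Q\cdot\pe_l$. Summing the geometric series,
$$\bPE_1=\sum_{0\leq l\leq c}\ \pe_l(Q,h)\,\bT^l
\prod_{i\,:\,l_i=c_i}\frac{1}{1-T_iQ}.$$

\smallskip
{\it (h)} A complex vector space is not a finite union of hyperplanes. So a
point $l\in\Z^r$ lies in $\cS$ if and only if no $\lambda_{l,i}$ is zero. In
that case only $I=\emptyset$ has $\rho_l(I)=0$, and $\pp^m_{l,0}=1$. If instead
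$\lambda_{l,i}=0$, then the terms of (\ref{eq:mot}) indexed by $I$ and $I\cup i$
($i\notin I$) cancel, and $\pp^m_l=0$. Now apply {\it (f)}.
\end{proof}

\begin{remark}
The last step shows that for $l\in\cS$ the value $\hh(l)$ is the order of
$\pp^m_l(q)$ at $q=0$. So the formula {\it (f)} recovers $\bPE_1$ from $P^m$
alone.
\end{remark}

\subsection{The Gorenstein symmetry}
Here it is convenient to use $w$ on the whole of $\Z^r$.

\begin{lemma}\label{lem:sym}
If $|c|=2\delta$, then $w(l)=w(c-l)$ for every $l\in\Z^r$.
\end{lemma}

\begin{proof}
Set $D(l)=w(l)-w(c-l)$. With $l'=c-l-E_i$ we have
$$D(l+E_i)-D(l)=[w(l+E_i)-w(l)]+[w(l'+E_i)-w(l')],$$
and each bracket is $\pm1$. Suppose that both are $+1$. Then there are
$f\in\cF(l)$ and $g\in\cF(l')$ with $\frv_i(f)=l_i$ and $\frv_i(g)=l'_i$. Their
product lies in $\cF(c-E_i)$ and has $\frv_i(fg)=c_i-1$. Hence
$\overline{\cF}(c-E_i)=\bC fg\oplus\overline{\cF}(c)\subset\cO$, contrary to the
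definition of $c$. So $D$ is non-increasing.

For $l\geq c$ we have $\hh(l)=|l|-\delta$ and $\hh(c-l)=0$, so
$D(l)=|c|-2\delta=0$. Since $D(c-l)=-D(l)$, also $D(l)=0$ for $l\leq0$. Every
lattice point lies between a point $\leq0$ and a point $\geq c$, so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Consider the formal sum $W=\sum_{l\in\Z^r}Q^{w(l)}\bT^l$, which may be
multiplied by Laurent polynomials. The proof of {\it (h)} shows that
$\pp^m_l=0$ for $l\not\geq0$. Hence {\it (f)} and (\ref{eq:mot}) give
\begin{align*}
(1-Q^2)\,\bPE_1(\bT,Q,-Q)
&=(1-Q^2)\sum_{l\in\Z^r}Q^{-|l|}\,\pp^m_l(Q^2)\,\bT^l\\
&=\sum_{l\in\Z^r}\sum_{I\subset\cV}(-Q)^{|I|}Q^{w(l+E_I)}\bT^l
=W\cdot\prod_i(1-T_i^{-1}Q).
\end{align*}
Therefore
$$(1-Q^2)\,\overline{\bPE}_1(\bT,Q,-Q)=W\cdot\prod_i(1-T_iQ)(1-T_i^{-1}Q).$$
Inverting all the $T_i$ fixes the product and, by Lemma \ref{lem:sym}, turns $W$
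into $\bT^{-c}W$. It remains to cancel $1-Q^2$.
\end{proof}

\end{document}
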